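# Stationary Gaussian noise in gravitational wave detectors: error bars for the Rayleigh statistic that hold for every spectrum

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

Fundamental and technical noises in a gravitational wave detector can be told apart by the ratio $R$ of the standard deviation to the mean of the power in a frequency bin. The method is meant to work without transfer functions, but its usual error bar, $1/\sqrt K$ for $K$ segments, does not survive linear filtering. We calibrate $R$ for all stationary Gaussian noises at once, with no assumption on the spectrum, window or overlap. We first show that the normalized powers have moments bounded by those of the exponential law, which is optimal and gives explicit thresholds for every $K$. We then construct an error bar from the data and prove that it is exact up to an observable remainder, outside an event of exponentially small probability. The resulting test is valid uniformly over all spectra and reduces to the usual one for long records of white noise.

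## 1. INTRODUCTION

Shot noise and Brownian motion are stationary and Gaussian, while many technical noises in an interferometer are not. González [1] proposed to separate them through the ratio $R(f)$, now monitored under the name of Rayleigh statistic [2]. A bin is consistent with stationary Gaussian noise when $R=1$ within a few times $1/\sqrt K$. This rule assumes independent segments, and an unknown transfer function need not preserve independence. We show in Section 3.3 that its false alarm probability can approach one half, however many standard deviations are used.

The statistic is equivalent to Greenwood's [3] and to the spectral kurtosis [4], whose finite-sample theory treats independent segments [5]. The closest work for dependent data is that of Lobato and Velasco [6], who normalized the kurtosis by fourth powers of the sample autocovariances, and the bivariate test of Ref. 7. Both give limit laws for a fixed process with summable covariances. Phase-randomized surrogates [8] are exact for circulant covariances. For any Gaussian process the *ensemble* ratio lies between $1$ and $\sqrt2$ [9], but this does not control the ratio measured on one record.

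We prove here two results that hold for every $K$ and every spectrum, including unresolved resonances and long memory. The first is an optimal bound on the distribution of the normalized powers. The second shows that an error bar of the Lobato–Velasco type is exact up to a term measured on the same data.

## 2. NOISE STATISTICS IN FREQUENCY DOMAIN

### 2.1 Definitions and results

Let $x_n$ be a zero-mean stationary Gaussian time series with sampling time $\Delta t$. For any window $w_n$ and stride $M'$, the amplitudes in the bin $f$ are

$$Z_k=\sum_{n=1}^{M}w_n\,x_{n+kM'}\,e^{-2\pi i fn\Delta t},\qquad k=1,\dots,K .$$

We use only that $(\mathrm{Re}\,Z_k,\mathrm{Im}\,Z_k)$ is a zero-mean stationary Gaussian sequence, not identically zero. We call such a sequence *admissible*. This remains true after any linear time-invariant filter with nonzero output in the bin. The sequence is *circular* if $\mathbb E Z_kZ_l=0$ for all $k,l$, the usual idealization in which leakage from negative frequencies is neglected.

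Write $\langle\cdot\rangle$ for the average over $k$, and define

$$S=\langle|Z_k|^2\rangle,\qquad U_k=|Z_k|^2/S,\qquad R^2=\langle U_k^2\rangle-1,\qquad \eta=|\langle Z_k^2\rangle|/S\le1 .$$

**Theorem 1.** *Let $Z$ be admissible and let $\mathcal E$ be exponential with mean one.*

*(a) If $Z$ is circular, then $\mathbb E\langle\varphi(U_k)\rangle\le\mathbb E\varphi(\mathcal E)$ for every continuous convex $\varphi$ on $[0,\infty)$. In particular $\mathbb ER^2\le1$.*

*(b) In all cases, $\mathbb E\big[\langle U_k^n\rangle/(1+\eta)^n\big]\le n!$ for every integer $n\ge1$.*

No smaller bounds hold for all $K$. Indeed, for independent circular amplitudes $U_k$ tends in law to $\mathcal E$ and $\eta$ tends to zero.

The error bar needs two more measured quantities. The first is the height of the strongest line inside the bin:

$$\widehat Z(\nu)=\langle Z_ke^{-ik\nu}\rangle,\qquad G=\max_\nu|\widehat Z(\nu)|^2,\qquad g=G/S\le1 .$$

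For the second, let $c_h$ and $b_h$ be the averages of $Z_{k+h}\bar Z_k$ and $Z_{k+h}Z_k$ over the $K-|h|$ available pairs, and set

$$\hat\sigma^2=\frac4{K^2S^4}\sum_{|h|<K}(K-|h|)\left(|c_h|^4+4|c_h|^2|b_h|^2+|b_h|^4\right).$$

The term $h=0$ shows that $\hat\sigma\ge2/\sqrt K$. Finally, put $\Delta=R^2-1-\eta^2$.

**Theorem 2.** *There is an absolute constant $C$ with the following property. For every $K$, every admissible $Z$ and every $y\ge1+\log K$, there is a standard normal variable $N$, on a possibly enlarged probability space, such that*

$$\mathbb P\left(|\Delta-\hat\sigma N|>Cy^7g\right)\le e^{-y}.$$

For white noise $g$ is of order $(\log K)/K$, much smaller than $\hat\sigma$.

### 2.2 The normalized powers

Theorem 1 rests on the following inequality. It is related to the leverage score bounds of Ref. 10 and to Duncan's relation between information and filtering error [11]. We need the constant one, at every position in the record.

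**Lemma.** *If $T$ is a positive semidefinite Hermitian Toeplitz matrix of order $K$, then for every $k$*

$$K\,[T(I+T)^{-1}]_{kk}\le\log\det(I+T).$$

*Proof.* By continuity we may take $T$ invertible. For diagonal $W\ge0$, define

$$\ell(W)=\log\det(I+TW),\qquad J(W)=\frac1{[(T^{-1}+W)^{-1}]_{kk}}=\min_{u_k=1}u^*(T^{-1}+W)u .$$

Both functions are concave in $W$. If $Y$ is Gaussian with covariance $T$, then $1/J(W)$ is the variance of $Y_k$ given independent noisy readings of the $Y_l$ with precisions $W_{ll}$. Adding a reading of $Y_l$ with precision $\gamma$ increases $\ell$ by $\log(1+\gamma v)$, where $v$ is the current conditional variance of $Y_l$.

Let $W_-$ and $W_+$ project on the indices below and above $k$, with ranks $n_\pm$. Add the readings on one side one at a time, starting from the end of the record. By stationarity, each variance met is that of $Y_k$ given some of the readings on that side. It is therefore at least $1/J(\gamma W_\pm)$, and

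$$\ell(\gamma W_\pm)\ge n_\pm\log\left(1+\gamma/J(\gamma W_\pm)\right).$$

Put $W_0=W_-+W_+$, $\alpha_\pm=n_\pm/(K-1)$ and $j_\pm=\alpha_\pm J(W_\pm/\alpha_\pm)$, omitting empty sides. Concavity of $J$ gives $j_-+j_+\le J(W_0)$. Concavity of $\ell$, the inequality $\log(1+1/j)\ge1/(j+\frac12)$ and Cauchy–Schwarz give

$$\ell(W_0)\ge\sum_\pm\alpha_\pm\ell(W_\pm/\alpha_\pm)\ge(K-1)\sum_\pm\frac{\alpha_\pm^2}{j_\pm+\frac12}\ge\frac{K-1}{J(W_0)+1}.$$

The reading at $k$ adds $\log(1+1/J(W_0))\ge1/(J(W_0)+1)$. Since $J(I)=J(W_0)+1$, we obtain $\ell(I)\ge K/J(I)$, which is the claim. ∎

*Proof of Theorem 1.* Let $Y$ be a nonzero, zero-mean stationary Gaussian sequence with covariance $T$, either real ($\beta=1$) or circular ($\beta=2$). Define

$$p_k=|Y_k|^2/\|Y\|^2,\qquad L(\theta)=\log\det(I+\theta T),\qquad \tau_k(\theta)=[\theta T(I+\theta T)^{-1}]_{kk}.$$

Then $L$ increases from $0$ to $\infty$, $\sum_k\tau_k\,d\theta/\theta=dL$, and $\tau_k\le L/K$ by the Lemma.

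The weight $e^{-\beta\theta\|Y\|^2/2}$ has mean $e^{-\beta L/2}$. After normalization it turns $Y_k$ into a Gaussian of variance $\tau_k/\theta$. Writing $\|Y\|^{-2n}$ as a Laplace integral, as is standard for ratios of quadratic forms [12], we find

$$\mathbb Ep_k^n=\frac{(\beta/2)^nm_n}{(n-1)!}\int_0^\infty\tau_k^n\,e^{-\beta L/2}\,\frac{d\theta}\theta , \tag{1}$$

where $m_n=(2n-1)!!$ for $\beta=1$ and $m_n=n!$ for $\beta=2$.

For $\beta=2$, Eq. (1) says that

$$\mathbb Eh(p_k)=\int_0^\infty\tau_k\,h'(\tau_k)\,e^{-L}\,d\theta/\theta$$

for polynomials with $h(0)=0$. Uniform approximation of $h'$ extends this to all $h\in C^1[0,1]$ with $h(0)=0$. Take $h(p)=\varphi(Kp)-\varphi(0)$ with $\varphi$ convex and $C^1$. Since $\varphi'(K\tau_k)\le\varphi'(L)$, summing over $k$ gives

$$\mathbb E\langle\varphi(U_k)\rangle-\varphi(0)\le\int_0^\infty\varphi'(L)e^{-L}dL=\mathbb E\varphi(\mathcal E)-\varphi(0).$$

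Smoothing $\varphi$ completes the proof of (a).

For $\beta=1$, summing Eq. (1) and using $\tau_k^n\le\tau_k(L/K)^{n-1}$ gives $\mathbb E\langle(Kp_k)^n\rangle\le(2n-1)!!$. We apply this to the quadratures

$$X_{k,\psi}=\sqrt2\,\mathrm{Re}(e^{-i\psi}Z_k),$$

which are real, stationary and Gaussian for each $\psi$, and nonzero for almost every $\psi$. We have

$$\langle X_{k,\psi}^2\rangle=S+\mathrm{Re}\left(e^{-2i\psi}\langle Z_k^2\rangle\right)\le(1+\eta)S,$$

so $X_{k,\psi}^2/\langle X_{k,\psi}^2\rangle\ge2\cos^2(\psi-\arg Z_k)\,U_k/(1+\eta)$. The average of $(2\cos^2\psi)^n$ over $\psi$ is $(2n-1)!!/n!$. Averaging over $\psi$ therefore proves (b). ∎

### 2.3 The error bar

The difficulty in Theorem 2 is that a strong, narrow spectral component can happen to be weak in the record at hand. The data then do not reveal the true covariance. We separate the strongest components and show that their *realized* power is controlled by $G$. We approximate only the rest by a normal law.

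We write $\lesssim$ for an inequality up to an absolute constant. "With high probability" (w.h.p.) means outside an event of probability $\lesssim e^{-y}$. It is enough to prove the bound w.h.p. for $y\ge2$, since we can then increase $y$ by a constant. We use four standard facts.

**(F1)** Let $q=\sum\lambda_i\zeta_i^2$, with independent standard normal $\zeta_i$, weights $0\le\lambda_i\le\rho$ and mean $M$. Then w.h.p. $-2\sqrt{y\rho M}\le q-M\le2\sqrt{y\rho M}+2y\rho$ [13]. Also $\mathbb P(q<\epsilon M)\le\sqrt{e\epsilon}$, which follows from $\mathbb Ee^{-\theta q}\le(1+2\theta M)^{-1/2}$ at $\theta=1/(2\epsilon M)$.

**(F2)** If $q$ is a nonnegative quadratic form, $Y$ is centered Gaussian and $Y'$ is independent of $Y$, then $\mathbb P(q(Y+Y')\le t)\le\mathbb P(q(Y)\le t)$ [14].

**(F3)** A polynomial $P$ of degree $d$ in Gaussian variables has $\|P\|_p\le(p-1)^{d/2}\|P\|_2$ for $p\ge2$ [15]. Hence w.h.p. $|P|\lesssim y^{d/2}\|P\|_2$ for bounded $d$.

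**(F4)** Let $V=I_4(f)$ be an element of the fourth Wiener chaos with unit variance. Then $\Gamma=\|DV\|^2/4$ has mean one and variance $\lesssim\max_{j=1,2,3}\|f\otimes_jf\|^2$ [16, Lemma 5.2.4]. Since $\mathbb E(\Gamma|V)$ is a Stein kernel for $V$, for each $p\ge2$ there is a standard normal $N$ with $\|V-N\|_p\le\|N\|_p\|\Gamma-1\|_p$ [17, Proposition 3.4]. Using such bounds to control tails is the method of Ref. 18.

Theorem 1(b) and Markov's inequality give $\mathbb P(\max U_k>2en)\le Ke^{-n}$. With $n=\lceil2y\rceil$, every admissible sequence thus satisfies, w.h.p.,

$$\max_k|Z_k|^2\le17yS. \tag{2}$$

**Step 1: splitting the spectrum.** Let $F$ be the spectral measure of $Z$. Divide the circle into $K$ arcs centered at the points $2\pi j/K$. Join each arc to its mirror image under $\nu\to-\nu$, assigning endpoints symmetrically, and call the resulting sets *cells*. Let $m=\lceil600y\rceil$. Select the $m$ cells of largest $F$-mass, or all cells if there are fewer. Let $s$ be the largest mass of a remaining cell, or zero if none remains.

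Real even filters act separately on $\mathrm{Re}\,Z$ and $\mathrm{Im}\,Z$. They split $Z=Z'+Z''$ into independent stationary Gaussian parts, with $Z''$ carried by the selected cells. Write $c'=\mathbb E|Z'_k|^2$, $c''=\mathbb E|Z''_k|^2$ and $S''=\langle|Z''_k|^2\rangle$. Let $\rho$ be the largest weight of the quadratic form $\langle|Z'_k|^2\rangle$, in the sense of (F1).

For $P(\nu)=\sum_{k=1}^Ku_ke^{ik\nu}$, the maximum of $|P|^2$ on an arc is at most its mean there plus $2\int_{\rm arc}|PP'|$. By Parseval's identity these maxima sum to at most $(1+4\pi)K\|u\|^2$. Therefore

$$\mathbb E\Big|\sum u_kZ'_k\Big|^2\le14Ks\|u\|^2,\qquad\rho\le14s. \tag{3}$$

The same bounds hold for any sequence whose cells have mass at most $s$.

We claim that $s\lesssim G$ w.h.p. Suppose $s>0$. Filter $Z$ to a sequence $Z^\circ$ with mass exactly $s$ in each selected cell and none elsewhere. Then $Z$ has the law of $Z^\circ$ plus an independent Gaussian sequence. Let $\Omega$ be the set of at most $2m$ centers of the selected arcs, and put $q(Y)=\sum_{\omega\in\Omega}|\widehat Y(\omega)|^2\le\langle|Y_k|^2\rangle$.

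The kernel $\Psi_l(\nu)=|l^{-1}\sum_{n=1}^le^{in\nu}|^2$ satisfies $\Psi_K(\nu)\ge4/\pi^2$ for $|\nu|\le\pi/K$. So $q(Z^\circ)$ has mean $M\ge4ms/\pi^2\ge224ys$, and its weights are at most $14s$. By (F1) and (F2), w.h.p. $2mG\ge q(Z)\ge M/2$, which proves the claim.

The same two facts give $S\ge c'/2-2y\rho$. Thus, w.h.p.,

$$\rho\lesssim s\lesssim G,\qquad c'\lesssim S+yG. \tag{4}$$

**Step 2: the power in the selected cells.** We show that w.h.p.

$$S''\lesssim y^5G. \tag{5}$$

The argument is in the spirit of the filtering methods for Fourier-sparse signals [19]. If $K<m^3$, take $H=1$. Otherwise let $l=\lfloor K/m^3\rfloor$ and

$$H(\nu)=1-\prod_{\omega\in\Omega}\big(1-\Psi_l(\nu-\omega)\big)^m .$$

This trigonometric polynomial has degree at most $2m^2l$, values in $[0,1]$, and mean at most $2m^2/l$. In both cases $K\int H^2d\nu/2\pi\le4m^5$. Define

$$q_H(Y)=K\int H^2|\widehat Y|^2\,d\nu/2\pi\le\langle|Y_k|^2\rangle .$$

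We first check that w.h.p. $S''\le4q_H(Z'')$. For $H=1$ this is Parseval's identity. Otherwise we apply the filter $H$ to the infinite sequence and write $Z''=HZ''+(1-H)Z''$. There are three contributions to $S''$.

- At most $4K/m$ indices lie within $2m^2l$ of an end of the record. By Eq. (2) applied to $Z''$, they contribute at most $S''/8$.
- Since $1-\Psi_l(\nu)\le l^2\nu^2$, we have $1-H\le(\pi l/K)^{2m}\le e^{-m}$ on the selected cells. By Markov's inequality, $(1-H)Z''$ has mean square at most $e^{y-2m}c''$ w.h.p. By (F1), $S''\ge e^{-2y-1}c''$ w.h.p. This mean square is therefore at most $S''/8$.
- At the interior indices, $HZ''$ depends only on $Z''_1,\dots,Z''_K$. By Parseval's identity, $K^{-1}\sum_{\rm interior}|(HZ'')_k|^2\le q_H(Z'')$.

Together these give $\frac78S''\le2q_H(Z'')+\frac14S''$, as needed.

Now $q_H(Z'')\le2q_H(Z)+2q_H(Z')$, and $q_H(Z)\le4m^5G$. By Eq. (3), $q_H(Z')$ has mean $\lesssim m^5s$ and weights at most $\rho$. Then (F1) and Eq. (4) give Eq. (5).

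**Step 3: reduction to quadratures.** Let $\mu$ be the uniform probability on pairs $\xi=(k,\psi)$. Let $X=X'+X''$ be the quadratures of $Z=Z'+Z''$. Set

$$r(\xi,\xi')=\mathbb EX'_\xi X'_{\xi'},\qquad v(\psi)=r(\xi,\xi)\le2c'.$$

Let $\Pi$ average a kernel over pairs $(k,k')$ with the same difference, keeping the angles fixed. It is a conditional expectation for $\mu\otimes\mu$, and it fixes every power of $r$. The kernel $\hat r=\Pi(X\otimes X)$ at lag $h$ equals

$$\mathrm{Re}\left(e^{-i(\psi-\psi')}c_h+e^{-i(\psi+\psi')}b_h\right).$$

Averaging over the angles gives

$$S^2\hat\sigma=\sqrt{32/3}\;\|\hat r\|_4^2, \tag{6}$$

$$S^2\Delta=\tfrac23\int(X^4-6vX^2+3v^2)\,d\mu-2\int\big(\hat r(\xi,\xi)-v\big)^2d\mu . \tag{7}$$

Equation (7) follows because the angular mean of $\langle X^4\rangle-3\langle X^2\rangle^2$ is $\frac32S^2\Delta$, and $\hat r(\xi,\xi)=\langle X_{k,\psi}^2\rangle$.

Let $A_j$ be the operator on $L^2(\mu)$ with kernel $r^j$, and let $a=\|r\|_4^2$. The nonzero eigenvalues of $A_1$ are the weights of $\langle|Z_k'|^2\rangle$, so $\|A_1\|=\rho$. By Schur's product theorem and its norm bound, $A_j\ge0$ and $\|A_j\|\le(2c')^{j-1}\rho$. Since $\mathrm{tr}(A_jA_{4-j})=a^2$, we obtain

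$$\mathrm{tr}\big[(A_jA_{4-j})^2\big]\le\|A_j\|\,\|A_{4-j}\|\,a^2\le(2c'\rho a)^2,\qquad j=1,2,3. \tag{8}$$

Denote Wick powers by colons. The variable $Q=\frac23\int{:}X'^4{:}\,d\mu$ belongs to the fourth chaos and has standard deviation $\sigma_Q=\sqrt{32/3}\,a$. The squared contraction norms of $Q/\sigma_Q$ are constant multiples of the traces in Eq. (8), divided by $a^4$. We apply (F4) with $p=y$, (F3) to the degree six polynomial $\Gamma-1$, and Markov's inequality. This gives a standard normal $N$ such that, w.h.p.,

$$|Q-\sigma_QN|\lesssim y^{7/2}c'\rho,\qquad|N|\lesssim\sqrt y. \tag{9}$$

If $Z'=0$, any $N$ will do, and the terms containing $X'$ below vanish.

Consider first the outcomes with $g\ge y^{-5}$. Equation (2) gives $|\Delta|\lesssim y$. It also gives $\hat\sigma\lesssim y$, because $\|\hat r\|_4^2\le\int X^4d\mu$. Hence $|\Delta-\hat\sigma N|\lesssim y^{3/2}\le y^7g$, as required.

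For the outcomes with $g<y^{-5}$, Eqs. (2), (4) and (5) give

$$c'\lesssim S,\qquad\rho\lesssim G,\qquad S''\lesssim y^5G\le S,\qquad\max X''^2\lesssim yS''. \tag{10}$$

In Steps 4 and 5 we derive each probability bound conditionally on $Z''$, and only afterwards simplify it with Eq. (10).

**Step 4: comparing $S^2\hat\sigma$ with $\sigma_Q$.** Write $d=\hat r-r=d_1+\Pi(X''\otimes X'')$. Given $Z''$, the value of $d_1$ at lag $h$ is a centered polynomial of degree at most two in $Z'$.

At a fixed angle, the covariance matrix of $(X'_{k,\psi})_k$ has norm at most $2K\rho$. Hence $\sum_kr(\xi,(k,\psi))^2\le4c'K\rho$ for every $\xi$. Wick's formula then bounds the conditional variance of $d_1$ by a constant times

$$\frac{BK\rho}{K-|h|},\qquad B=c'+\max X''^2 .$$

Lag $h$ has weight $(K-|h|)/K^2$ under $\mu\otimes\mu$. Minkowski's inequality and (F3) therefore give, w.h.p.,

$$\|d_1\|_4^4\lesssim y^4B^2\rho^2(1+\log K),\qquad\int d_1(\xi,\xi)^2d\mu\lesssim y^2B\rho .$$

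The other part of $d$ has squared $L^4$ norm at most $\int X''^4d\mu\lesssim yS''^2$, and diagonal values at most $2S''$. By Eq. (10), $B\lesssim yS$, and so

$$\|d\|_4^2\lesssim y^6SG,\qquad\int d(\xi,\xi)^2d\mu\lesssim y^5SG. \tag{11}$$

The function $t\mapsto\|r+td\|_4^2$ is convex, with second derivative at most $6\|d\|_4^2$ by Cauchy–Schwarz. Thus

$$\Big|\,\|\hat r\|_4^2-a-\frac2a\iint r^3d\,\Big|\le3\|d\|_4^2 ,$$

where the linear term is absent if $a=0$. With scalar products in $L^2(\mu)$,

$$\iint r^3d=\big[(X',A_3X')-a^2\big]+2(X',A_3X'')+(X'',A_3X'').$$

We bound the three terms in turn.

- The first is centered, with variance $2\,\mathrm{tr}[(A_1A_3)^2]$. By Eq. (8) and (F3), it is $\lesssim yc'\rho a$ w.h.p.
- The second is conditionally Gaussian. Its variance is $4(X'',A_3A_1A_3X'')\le4\|A_3\|\,\mathrm{tr}(A_1A_3)\,S''$, so it is $\lesssim c'a\sqrt{y\rho S''}$ w.h.p.
- The third is at most $2c'aS''$, since $\|A_3\|\le\|r^3\|_2\le2c'a$.

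Equations (6), (10) and (11) now give

$$|S^2\hat\sigma-\sigma_Q|\lesssim y^6SG. \tag{12}$$

**Step 5: comparing $S^2\Delta$ with $Q$.** The last term of Eq. (7) is bounded by Eq. (11). The addition formula for Hermite polynomials expands the first term as

$$Q+\frac23\sum_{j=0}^3\binom4j\int{:}X'^j{:}\;X''^{\,4-j}\,d\mu .$$

The term $j=0$ is $\lesssim yS''^2\lesssim y^6SG$. For $j=1,2,3$, the integral is conditionally centered, with variance

$$j!\,(X''^{\,4-j},A_jX''^{\,4-j})\lesssim c'^{\,j-1}\rho\,(\max X''^2)^{3-j}S''.$$

By (F3) and Eq. (10), it is w.h.p. $\lesssim y^{3/2}S\sqrt{\rho S''}\lesssim y^4SG$. Therefore $|S^2\Delta-Q|\lesssim y^6SG$.

Combining this with Eqs. (9) and (12),

$$S^2|\Delta-\hat\sigma N|\le|S^2\Delta-Q|+|Q-\sigma_QN|+|\sigma_Q-S^2\hat\sigma|\,|N|\lesssim y^7SG .$$

Division by $S^2$ proves Theorem 2. ∎

## 3. NOISE IN GRAVITATIONAL WAVE DETECTORS

We now apply these results to stationary bands, noisy bands and lines, the three situations met in Ref. 1.

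### 3.1 Stationary frequency bands

Theorem 2 leads to a rule with no unknown constant: flag a bin when

$$|R^2-1-\eta^2|>z\hat\sigma+K^{1/4}g. \tag{13}$$

Choose $y$ so that $Cy^7=K^{1/4}$. There are then absolute constants $K_0$ and $c>0$ such that, for all $K\ge K_0$, all $z\ge0$ and **every** admissible noise,

$$\mathbb P(\text{flag})\le\mathbb P(|N|>z)+e^{-cK^{1/28}}. \tag{14}$$

The second term is negligible relative to the first when $z=o(K^{1/56})$. A Bonferroni correction over $K^A$ bins is therefore asymptotically valid for any fixed $A$, uniformly over all spectra.

Since $\hat\sigma\ge2/\sqrt K$, Theorem 2 also gives the opposite bound

$$\mathbb P(\text{flag})\ge\mathbb P\left(|N|>z+K^{3/4}g\right)-e^{-cK^{1/28}} .$$

The false alarm probability thus tends to exactly its nominal value whenever $K^{3/4}g\to0$ in probability.

This holds for any fixed $Z$ with bounded spectral density. In that case $S$ converges in probability to a positive constant and $\mathbb E|\widehat Z(\nu)|^2=O(1/K)$. By Bernstein's inequality, $\max|\widehat Z|$ is at most twice its maximum on a grid of $O(K)$ points. A union bound then gives $g=O_P(K^{-1}\log K)$.

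For white circular noise we also have $\eta^2=O_P(1/K)$ and $\sqrt K\hat\sigma\to2$ in probability. Equation (13) is then asymptotically equivalent to $|R-1|>z/\sqrt K$, the rule of Ref. 1. The two rules consequently have the same limiting power against any alternatives contiguous to white noise.

### 3.2 Noisy frequency bands

For short records, Theorem 1 gives explicit thresholds. The numbers $U_k/K$ are probability weights, and $1+R^2$ is the weighted mean of the $U_k$. For $t\ge1$, Jensen's inequality gives

$$(2+R^2-t)_+\le\langle U_k(U_k-t+1)_+\rangle .$$

The function $u(u-t+1)_+$ is convex. For circular noise, Theorem 1(a) and Markov's inequality therefore yield

$$\mathbb P(1+R^2>t)\le(t+1)e^{1-t}. \tag{15}$$

For example, $R>2.61$ rejects circular stationary Gaussian noise at the 1% level in one bin, whatever $K$ and the transfer function.

Without circularity, put $V=(1+R^2)/(1+\eta)^2$. Since $(1+R^2)^n\le\langle U_k^{n+1}\rangle$, Theorem 1(b) gives $\mathbb EV^n\le(n+1)!$. Hence $\mathbb Ee^{\theta V}\le(1-\theta)^{-2}$ for $0\le\theta<1$, and

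$$\mathbb P(V>t)\le(t/2)^2e^{2-t},\qquad t\ge2. \tag{16}$$

### 3.3 Narrow lines

A simple example shows why the error bar must depend on the data. Take $pM$ independent standard Gaussian samples and repeat them periodically. This is a stationary Gaussian noise with a line spectrum. Use rectangular, non-overlapping windows of length $M$, and a Fourier bin other than zero or Nyquist. Then $Z$ repeats $p$ independent circular amplitudes.

When $p$ divides $K$, the ratio $R$ equals its value $R_p$ for $p$ independent segments. The shares of the power in these $p$ segments are uniform on the simplex, so each exceeds $u$ with probability $(1-u)^{p-1}$. We draw three consequences.

First, take $K=76$, as in Ref. 1, and $p=4$. The threshold $R>1+3/\sqrt K$ is crossed whenever one share exceeds $0.838$. This has probability $4(0.162)^3\approx1.7\%$, against a nominal $0.13\%$.

Second, for fixed $p$, $R$ tends to $R_p$ as $K\to\infty$. By the central limit theorem, $\mathbb P(R_p>1)\to\frac12$ as $p\to\infty$. Any fixed upper thresholds tending to one thus have a worst-case false alarm probability of at least $\frac12$ in the limit. This includes thresholds computed exactly for independent segments. Equation (13) avoids this failure.

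Third, $p=\lceil2t\rceil$ gives

$$\mathbb P(1+R^2>t)\ge\big(1-\sqrt{t/p}\big)^{p-1}\ge e^{-2.46t}.$$

The exponential decay in Eq. (15) is therefore of the right order, although we have not determined the best rate.

## 4. CONCLUSIONS

The Rayleigh statistic can be calibrated without knowing the transfer function or anything about the spectrum. The exponential law is the optimal bound for the normalized powers. The measured error bar $\hat\sigma$ describes the fluctuations of $R^2-1-\eta^2$ with the exact normal constant, up to a remainder set by the strongest line observed in the bin.

The two results have different ranges of use. Equations (15) and (16) are explicit for every $K$, but do not tighten as $K$ grows. Equation (14) has the correct scale, but we have not evaluated its constants and claim no numerical guarantee from it at $K=76$. Sinusoids of fixed amplitude lie outside the Gaussian hypothesis treated here. A flagged bin indicates that the noise is not stationary and Gaussian, and identifying its source still requires the auxiliary channels.
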